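\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dirichlet displacements and positive definite truncated powers in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be a norm or a quasi-norm on $\R^d$. The truncated power $(1-\rho^\alpha)_+^\delta$ is shown to be positive definite for some $\delta$ if and only if $\alpha<2$ and $\exp(-\rho^\alpha)$ is positive definite. The least admissible $\delta$ is then of exact order $d$, with constants depending only on $\alpha$. Thus the criteria of P\'olya and Askey extend to every finite-dimensional subspace of $L_p$, $0<p\leq2$.

The result follows from a comparison theorem. If $f(|x_1|+\cdots+|x_N|)$ is positive definite on $\R^N$ and $N\geq C_\alpha d$, then $f(\psi)$ is positive definite for the exponent $\psi$ of every symmetric $\alpha$-stable law on $\R^d$.

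The proof combines Dirichlet-distributed displacements with two pointwise bounds for stable densities, in real and in complex time, which hold for arbitrary spectral measures.
\\

{\it Key words: Askey's criterion, Dirichlet distributions, Mecke formula, norm dependent positive definite functions, Riesz means, Schoenberg's problem, stable laws.}
\end{abstract}

\section{Introduction}

The triangle $(1-|x|)_+$ is a characteristic function on the line, and P\'olya's convexity criterion is obtained by mixing its dilations. Askey (1973) carried this fact over to $\R^d$ with the Euclidean norm, where $(1-|x|)_+^\delta$ is positive definite exactly for $\delta\geq\frac{d+1}{2}$. The functions $(1-|x|^\alpha)_+^\delta$, which are the multipliers of Riesz means, were examined by Kuttner (1944) on the line and by Golubov (1981) in higher spaces.

Other norms appear in the problem of Eaton (1981), who asked for the random vectors whose linear forms all have the same law up to scale. Richards (1985, 1986) raised the question of criteria of Askey's type in this setting. For the $\ell_1$-norm the critical exponent is $2d-1$, see Berens and Xu (1997) and Gneiting (1998). Zastavnyi (2000) studied
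\begin{equation}\label{riesz}
(1-\rho(x)^\alpha)_+^\delta,\qquad x\in\R^d,
\end{equation}
for a general homogeneous function $\rho$. He linked it with Schoenberg's problem on $\exp(-\rho^\alpha)$, which must be positive definite if \eqref{riesz} is, and he obtained finite exponents for planar norms and for the spaces $\ell_q^d$ in their admissible range. Some restriction on $\rho$ is unavoidable. For $d\geq3$ the only continuous positive definite functions of the maximum norm are the constants (Misiewicz, 1989), and Koldobsky (2009) showed that embedding in $L_0$ is always necessary. The recent criterion of Haddad (2025) covers all convex bodies, and so for $d\geq3$ it concerns distributions rather than characteristic functions.

The question left by these works is whether Schoenberg's condition is also sufficient for \eqref{riesz} to be positive definite when $\delta$ is large. We know of no result giving a finite $\delta$ even for all three-dimensional subspaces of $L_1$. In this paper the question is answered in the affirmative, in all dimensions and for all $\alpha<2$.

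Truncated powers also arise in the work of De Gregorio and Orsingher (2012). They gave the steps of a random flight a Dirichlet law whose parameter is matched to the dimension. The average over the steps then becomes a convolution in the total length, which can be carried out in closed form and produces a truncated power. The same device works for characteristic functions. If $(\tau_1,\dots,\tau_N)$ has the Dirichlet law with parameters $(2,\dots,2)$, which is the one they use in $\R^3$, then
\begin{equation}\label{box}
\Big(1-\sum_{j=1}^N|x_j|\Big)_+^{2N-1}=E\prod_{j=1}^N\Big(1-\frac{|x_j|}{\tau_j}\Big)_+ .
\end{equation}
This settles the case of a norm $\sum_{j=1}^N|\ip{u_j}{x}|$ built from $N$ directions. However, the exponent grows with $N$, and a general subspace of $L_1$ involves infinitely many directions. We will show that the number of Dirichlet displacements can be matched to the dimension $d$, whatever the number of directions.

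We now fix the notation. For $0<\alpha<2$ let
\begin{equation}\label{psi}
\psi(x)=\int_{S^{d-1}}|\ip ux|^\alpha\mu(du),
\end{equation}
where $\mu$ is a finite measure which is not concentrated on a hyperplane. By the spectral representation of stable laws (Samorodnitsky and Taqqu, 1994, Section 2.4), these are exactly the continuous even functions, homogeneous of degree $\alpha$ and positive off the origin, for which $e^{-\psi}$ is positive definite. We denote by $\Phi_N$ the class of continuous $f$ on $[0,\infty)$, with $f(0)=1$, such that $f(|x_1|+\cdots+|x_N|)$ is positive definite on $\R^N$. Our main result (Theorem \ref{thmain}) is the implication
\begin{equation}\label{intromain}
f\in\Phi_N,\quad N\geq C_\alpha d\quad\Longrightarrow\quad f(\psi)\ \text{is positive definite on }\R^d ,
\end{equation}
where $C_\alpha$ depends neither on $d$ nor on $\mu$. In view of \eqref{box} it applies to $f(r)=(1-r)_+^{2N-1}$. We also prove a lower bound, so that the least $\delta$ for which $(1-\psi)_+^\delta$ is positive definite satisfies
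\begin{equation}\label{introdelta}
\frac{\alpha d}{33}\leq\delta(\psi)\leq 2\lceil C_\alpha d\rceil-1
\end{equation}
for every $\psi$ (Theorem \ref{thriesz}). Table \ref{tab} compares this with the known cases for $\alpha=1$. We do not determine the best value of $C_\alpha$.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c}
Normed space & Least exponent\\ \hline
Euclidean space of dimension $d$ & $(d+1)/2$\\
$\ell_1^d$ & $2d-1$\\
any plane & at most $3$\\
any subspace of $\ell_1^N$ & at most $2N-1$\\
any $d$-dimensional subspace of $L_1$ (this paper) & of exact order $d$
\end{tabular}
\end{center}
\caption{The least $\delta$ for which $(1-\|x\|)_+^\delta$ is positive definite.}\label{tab}
\end{table}

The obstacle in \eqref{intromain} is that, for singular $\mu$, the stable density decays at different rates in different directions (see Watanabe, 2007). There is no explicit profile with which a Fourier transform could be compared. We therefore compare the density only with itself, at other real and complex times. Two of our tools are borrowed. Gaussian mixtures weighted by a determinant were used by Eskenazis {\it et al.} (2018) for sections of $\ell_q$-balls. The separation of small and large jumps and the use of exponential weights are standard for heat kernels (see Davies, 1989, and Bogdan and Sztonyk, 2007).

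\section{Dirichlet displacements and functions of the $\ell_1$-norm}

We need the following theorem of Cambanis {\it et al.} (1983). Let $N\geq2$, let $U$ be uniform on $S^{N-1}$ and let $\tau$ be an independent Dirichlet vector with parameters $(\frac12,\dots,\frac12)$. The vector with components $U_j/\sqrt{\tau_j}$ has characteristic function $\omega_N(|x_1|+\cdots+|x_N|)$, where
$$\omega_N(r)=E\exp\{irU_1/\sqrt{\tau_1}\},$$
and $\Phi_N$ consists of the mixtures
\begin{equation}\label{cks}
f(r)=\int_{[0,\infty)}\omega_N(ar)F(da),
\end{equation}
with $F$ a probability measure. The two identities below are elementary and no novelty is claimed for them. The second one turns the Dirichlet average $\omega_N$ into an average of exponentials over complex times.

\begin{theorem}\label{thdir}
Let $\delta_j>0$, $r_j\geq0$, $1\leq j\leq N$, and $\delta+1=\sum_j(\delta_j+1)$. If $\tau$ has the Dirichlet law with parameters $(\delta_1+1,\dots,\delta_N+1)$, then
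\begin{equation}\label{dirichlet}
\Big(1-\sum_{j=1}^Nr_j\Big)_+^\delta=E\prod_{j=1}^N\Big(1-\frac{r_j}{\tau_j}\Big)_+^{\delta_j}.
\end{equation}
Furthermore, for $N\geq2$ and $r\geq0$,
\begin{equation}\label{arc}
\omega_N(r)=c_N\int_{-\pi/2}^{\pi/2}e^{-re^{i\phi}}\cos^{N-2}\phi\,d\phi,\qquad c_N^{-1}=\int_{-\pi/2}^{\pi/2}\cos^{N-2}\phi\,d\phi .
\end{equation}
\end{theorem}

\begin{proof}
The Laplace transform of $t\mapsto(t-r)_+^\delta/\Gamma(\delta+1)$ is $e^{-sr}s^{-\delta-1}$. Hence the convolution of these functions with parameters $(r_j,\delta_j)$ is the one with parameters $(\sum_jr_j,\delta)$. Its value at $t=1$ gives \eqref{dirichlet}.

Let $G,G'$ be independent standard Gaussian vectors in $\R^N$ and put $Y=|G|/|G'|$. We can take $U=G/|G|$ and, for the Dirichlet vector defining $\omega_N$, $\tau_j=G_j'^2/|G'|^2$. Then $Y,U,\tau$ are independent and $YU_1/\sqrt{\tau_1}=G_1/|G_1'|$ is a Cauchy variable. Therefore
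\begin{equation}\label{peel}
E\,\omega_N(rY)=e^{-r}.
\end{equation}
Denote the right-hand side of \eqref{arc} by $\tilde\omega(r)$. For $0<\mathrm{Re}\,z<1$, Fubini's theorem and Cauchy's beta integral yield
$$\int_0^\infty r^{z-1}\tilde\omega(r)dr=\Gamma(z)\,c_N\int_{-\pi/2}^{\pi/2}e^{-iz\phi}\cos^{N-2}\phi\,d\phi
=\frac{\Gamma(z)\Gamma(\frac N2)^2}{\Gamma(\frac{N+z}{2})\Gamma(\frac{N-z}{2})}=\frac{\Gamma(z)}{EY^{-z}}.$$
Thus $E\tilde\omega(rY)$ has Mellin transform $\Gamma(z)$, and $\tilde\omega$ also satisfies \eqref{peel}. The difference $\omega_N-\tilde\omega$ is bounded and continuous, and the characteristic function of $\log Y$ has no zeros. By Wiener's Tauberian theorem, applied in the variable $\log r$, the difference vanishes.
\end{proof}

\section{Bounds for stable densities with arbitrary spectral measure}

For $\mathrm{Re}\,s>0$ we put
$$p_s(\xi)=\frac1{(2\pi)^d}\int_{\R^d}e^{-s\psi(x)-i\ip\xi x}dx .$$
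This function is holomorphic in $s$. For $s>0$ it is a probability density and $p_s(\xi)=s^{-d/\alpha}p_1(s^{-1/\alpha}\xi)$. From now on all unspecified constants depend only on $\alpha$.

Let $\beta=\alpha/2$ and $\kappa=\beta2^\beta/\Gamma(1-\beta)$. Consider a Poisson process $\{(S_j,u_j)\}$ on $(0,\infty)\times S^{d-1}$ with intensity $\kappa S^{-1-\beta}dS\,\mu(du)$, and the random matrix
$$\Sigma=\sum_jS_ju_ju_j^T .$$
The series converges almost surely, because $\beta<1$, and the exponential formula gives $Ee^{-\ip x{\Sigma x}/2}=e^{-\psi(x)}$. Since $e^{-\psi}$ is integrable, $\Sigma$ is almost surely invertible. If $g_B$ is the centered Gaussian density with covariance $B$, we thus have
\begin{equation}\label{mix}
p_1(\xi)=Eg_\Sigma(\xi)=E\{g_\Sigma(0)e^{-Q/2}\},\qquad Q=\ip\xi{\Sigma^{-1}\xi}.
\end{equation}
We write $P_\xi$ and $E_\xi$ for the law with density $g_\Sigma(\xi)/p_1(\xi)$ with respect to the original one. For a positive definite matrix $B$ we set
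$$|y|_B^2=\ip y{B^{-1}y},\qquad m(B)=\int|u|_B^\alpha\,\mu(du).$$

\begin{theorem}\label{threal}
There are constants $K_0>0$ and $K>1$ such that, for all $\xi\in\R^d$,
\begin{equation}\label{means}
E_0\,m(\Sigma)=K_0d,\qquad E_\xi Q\leq Kd .
\end{equation}
Moreover, for $0<r\leq1$ and $T\geq1$,
\begin{equation}\label{doubling}
p_1(r\xi)\leq r^{-Kd}p_1(\xi),\qquad p_T(\xi)\leq T^{(K-1)d/\alpha}p_1(\xi).
\end{equation}
\end{theorem}

\begin{proof}
The definition of $\Sigma$ gives the two decompositions
\begin{equation}\label{sums}
d=\sum_jS_j\ip{u_j}{\Sigma^{-1}u_j},\qquad Q=\sum_jS_j\ip{u_j}{\Sigma^{-1}\xi}^2 .
\end{equation}
We will use the Mecke formula (Last and Penrose, 2018, Theorem 4.1), by which, for $H\geq0$,
$$E\sum_jH(S_j,u_j,\Sigma)=\kappa\int\!\!\int_0^\infty EH(S,u,\Sigma+Suu^T)\,S^{-1-\beta}dS\,\mu(du).$$
Put $\Sigma_+=\Sigma+Suu^T$ and
$$a=\ip u{\Sigma^{-1}u},\qquad q=\frac{\ip u{\Sigma^{-1}\xi}^2}{a},\qquad t=\frac{aS}{1+aS}\in(0,1).$$
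From the formulas for the inverse and the determinant of a rank one perturbation we get
$$S\ip u{\Sigma_+^{-1}u}=t,\qquad S\ip u{\Sigma_+^{-1}\xi}^2=qt(1-t),\qquad g_{\Sigma_+}(\xi)=g_\Sigma(\xi)(1-t)^{1/2}e^{qt/2},$$
while $S^{-1-\beta}dS=a^\beta t^{-1-\beta}(1-t)^{\beta-1}dt$. We multiply both identities \eqref{sums} by $g_\Sigma(\xi)$ and take expectations. This leads to
\begin{equation}\label{mecke}
d=\kappa\int E_\xi\{a^\beta I_0(q)\}\mu(du),\qquad E_\xi Q=\kappa\int E_\xi\{a^\beta I_1(q)\}\mu(du),
\end{equation}
where
$$I_0(q)=\int_0^1t^{-\beta}(1-t)^{\beta-\frac12}e^{qt/2}dt,\qquad I_1(q)=q\int_0^1t^{-\beta}(1-t)^{\beta+\frac12}e^{qt/2}dt .$$
The ratio $I_1/I_0$ is continuous on $[0,\infty)$. By Laplace's method at the endpoint $t=1$, it tends to $2\beta+1$ as $q\to\infty$. Hence $K=\sup_{q\geq0}I_1(q)/I_0(q)$ is finite and larger than one, and \eqref{mecke} implies that $E_\xi Q\leq Kd$. For $\xi=0$ we have $q=0$, and the first equality in \eqref{mecke} gives $E_0m(\Sigma)=d/(\kappa I_0(0))$.

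By differentiating \eqref{mix} we find that
$$-r\frac{\partial}{\partial r}\log p_1(r\xi)=E_{r\xi}\ip{r\xi}{\Sigma^{-1}r\xi}\leq Kd .$$
An integration over $[r,1]$ proves the first inequality in \eqref{doubling}. The second one follows by scaling.
\end{proof}

\begin{remark}
The measure $\mu$ enters both sides of \eqref{mecke} in the same way. All that remains is the Beta-distributed share $t$ of one jump, and the shares of all the jumps add up to $d$. This is the point where the number of directions is replaced by the dimension.
\end{remark}

Formula \eqref{mix} can be continued analytically only to the sector $|\arg s|<\alpha\pi/4$. The next Theorem covers the whole arc appearing in \eqref{arc}.

\begin{theorem}\label{thcomplex}
There is a constant $L\geq1$ such that, with $M=(K+1)/\alpha$,
\begin{equation}\label{complex}
|p_{e^{i\phi}}(\xi)|\leq L^d(\cos\phi)^{-Md}\,p_1(\xi),\qquad|\phi|<\frac\pi2,\quad\xi\in\R^d .
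\end{equation}
\end{theorem}

\begin{proof}
Put $s=e^{i\phi}$, $\sigma=\cos\phi$ and $T=4/\sigma$. We have $\psi(x)=\int(1-\cos\ip xy)\nu(dy)$, where the symmetric L\'evy measure $\nu$ is a constant multiple of the image of $|r|^{-1-\alpha}dr\,\mu(du)$ under $y=ru$, $r\in\R$.

Fix a positive definite matrix $B$. Let $\nu_0$ and $\nu_1$ be the restrictions of $\nu$ to $\{|y|_B\leq1\}$ and to its complement, and let $\psi=\psi_0+\psi_1$ be the corresponding decomposition. We define
$$\lambda=\nu_1(\R^d),\qquad V=\int|y|_B^2\,\nu_0(dy),\qquad\Lambda(\theta)=\int(\cosh\ip\theta y-1)\nu_0(dy).$$
Then $0\leq\psi_1\leq2\lambda$, and an integration in $r$ shows that $\lambda+V=K_1m(B)$ for a constant $K_1$. Let $k_s$ be defined as $p_s$, with $\psi_0$ in place of $\psi$. We bound $|k_s|$ from above, then $g_B*k_T$ from below, and finally we restore the large jumps and choose $B$.

For real $a,b$ and $h=\cosh b-1$, the Cauchy--Schwarz inequality gives
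\begin{align*}
\mathrm{Re}\{s(1-\cos(a-ib))\}-\frac\sigma2(1-\cos a)
&=\frac\sigma2-\sigma\Big(h+\frac12\Big)\cos a+\sin\phi\sin a\sinh b\\
&\geq\frac\sigma2-\Big(\frac{\sigma^2}4+2h+h^2\Big)^{1/2}\geq-\frac{2h}{\sigma}.
\end{align*}
The function $\psi_0$ is entire. By integrating the last inequality against $\nu_0$ we obtain, for $x,\theta\in\R^d$,
$$\mathrm{Re}\{s\psi_0(x-i\theta)\}\geq\frac\sigma2\psi_0(x)-\frac T2\Lambda(\theta)\geq\frac\sigma2\psi(x)-\sigma\lambda-\frac T2\Lambda(\theta).$$
This bound permits us to shift the integration in $k_s$ from $x$ to $x-i\theta$, and it yields
\begin{equation}\label{upper}
|k_s(\eta)|\leq p_{\sigma/2}(0)\exp\Big\{\sigma\lambda-\ip\theta\eta+\frac T2\Lambda(\theta)\Big\},\qquad\eta,\theta\in\R^d .
\end{equation}

Now let $X$ have density $k_T$, so that $Ee^{\ip\theta X}=e^{T\Lambda(\theta)}$. Since $\Lambda$ dominates a positive definite quadratic form, the function $T\Lambda(\theta)-\ip\theta\eta$ attains its minimum, and we take $\theta$ to be the minimizer. Under the law $E^\theta$ with density $e^{\ip\theta X-T\Lambda(\theta)}$, the mean of $X$ is $T\nabla\Lambda(\theta)=\eta$. Because $|y|_B\leq1$ on the support of $\nu_0$, we also have
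$$E^\theta|X-\eta|_B^2=T\int|y|_B^2\cosh\ip\theta y\,\nu_0(dy)\leq T(V+\Lambda(\theta)).$$
Therefore, by Jensen's inequality,
\begin{align}\label{lower}
(g_B*k_T)(\eta)&=g_B(0)\,e^{T\Lambda(\theta)-\ip\theta\eta}\,E^\theta\exp\Big\{-\ip\theta{X-\eta}-\frac12|X-\eta|_B^2\Big\}\notag\\
&\geq g_B(0)\exp\Big\{-\ip\theta\eta+\frac T2\Lambda(\theta)-\frac T2V\Big\}.
\end{align}
The terms containing $\theta$ in \eqref{upper} and \eqref{lower} coincide, and thus
\begin{equation}\label{small}
g_B(0)|k_s|\leq p_{\sigma/2}(0)\,e^{\sigma\lambda+TV/2}\,g_B*k_T\qquad\text{on }\R^d .
\end{equation}

We have $p_s=k_s*\pi_s$, where $\pi_s=e^{-s\lambda}\sum_{j\geq0}s^j\nu_1^{*j}/j!$. Since $|s|=1\leq T$, the variation of this measure satisfies $|\pi_s|\leq e^{(T-\sigma)\lambda}\pi_T$. From \eqref{small} it follows that, for every $B$,
\begin{equation}\label{everyB}
g_B(0)|p_s(\xi)|\leq p_{\sigma/2}(0)\,e^{K_1Tm(B)}\,(g_B*p_T)(\xi).
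\end{equation}

We apply \eqref{everyB} to the random matrix $B=T^{2/\alpha}\Sigma$, for which
$$Tm(B)=m(\Sigma),\qquad g_B(0)=T^{-d/\alpha}g_\Sigma(0),\qquad Eg_B=p_T .$$
Let $A$ be the event $\{m(\Sigma)\leq2K_0d\}$. By \eqref{means} we have $P_0(A)\geq\frac12$, that is $E\{g_\Sigma(0);A\}\geq\frac12p_1(0)$. Taking expectations in \eqref{everyB} over $A$, we arrive at
$$\frac12T^{-d/\alpha}p_1(0)|p_s(\xi)|\leq\Big(\frac2\sigma\Big)^{d/\alpha}p_1(0)\,e^{2K_0K_1d}\,p_{2T}(\xi).$$
Finally \eqref{doubling} and $2T=8/\sigma$ give
$$|p_s(\xi)|\leq2e^{2K_0K_1d}\,8^{Kd/\alpha}\,\sigma^{-(K+1)d/\alpha}\,p_1(\xi),$$
which is \eqref{complex}.
\end{proof}

\begin{remark}
For $\psi(x)=|x_1|+\cdots+|x_d|$ the function $p_s$ is a product of Cauchy kernels $s/(\pi(s^2+\xi_j^2))$. Here $p_T(\xi)/p_1(\xi)\to T^d$ when all $|\xi_j|\to\infty$, and $|p_{e^{i\phi}}|=(\cos\phi)^{-d}p_1$ at $\xi=(1,\dots,1)$. Hence the exponents in \eqref{doubling} and \eqref{complex} have the right order in $d$.
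\end{remark}

\section{Positive definite functions of a stable exponent}

We are now in a position to prove \eqref{intromain}.

\begin{theorem}\label{thmain}
For every $0<\alpha<2$ there is a constant $C_\alpha$ with the following property. Let $d\geq1$, let $\psi$ be given by \eqref{psi} and let $N\geq C_\alpha d$ be an integer. Then $\omega_N(\psi)$ is the characteristic function of a probability density $w_N$ on $\R^d$, and
\begin{equation}\label{wlower}
w_N(\xi)\geq\frac1{11}\exp\Big\{-\frac{4K^2d^2}{\alpha^2(N-2)}\Big\}\,p_1(\xi).
\end{equation}
Consequently $f(\psi)$ is positive definite on $\R^d$ for every $f\in\Phi_N$.
\end{theorem}

\begin{proof}
Put $D=N-2$, $\gamma=2/\alpha>1$ and $\phi_0=1/(4\gamma)$, and assume that $D\geq Md$. The integral of $|e^{-e^{i\phi}\psi}|$ over $\R^d$ is proportional to $(\cos\phi)^{-d/\alpha}$, and $D\geq d/\alpha$. Hence, by \eqref{arc}, the function $\omega_N(\psi)$ is integrable and its inverse Fourier transform is
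\begin{equation}\label{w}
w_N(\xi)=c_N\int_{-\pi/2}^{\pi/2}p_{e^{i\phi}}(\xi)\cos^D\phi\,d\phi .
\end{equation}
A continuous integrable function with nonnegative Fourier transform is positive definite. In view of \eqref{cks}, it therefore suffices to prove \eqref{wlower}.

By Theorem \ref{thcomplex}, the outer part of the integral satisfies
\begin{equation}\label{outer}
\int_{\phi_0<|\phi|<\pi/2}|p_{e^{i\phi}}(\xi)|\cos^D\phi\,d\phi\leq\pi L^de^{-(D-Md)\phi_0^2/2}\,p_1(\xi),
\end{equation}
where we used $\cos\phi\leq e^{-\phi^2/2}$.

For the central part, we observe that \eqref{mix} and scaling give
$$p_s(\xi)=p_1(\xi)\,s^{-d/\alpha}E_\xi\exp\Big\{-\frac Q2(s^{-\gamma}-1)\Big\}$$
for $s>0$. Both sides are holomorphic for $|\arg s|<\pi/(2\gamma)$, so the equality holds in this sector. It follows that
\begin{equation}\label{central}
\int_{-\phi_0}^{\phi_0}p_{e^{i\phi}}(\xi)\cos^D\phi\,d\phi=p_1(\xi)\,E_\xi J\Big(\frac d{\alpha D},\frac Q{2D}\Big),
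\end{equation}
where
$$J(v_1,v_2)=\int_{-\phi_0}^{\phi_0}e^{Dh(\phi)}d\phi,\qquad h(\phi)=\log\cos\phi-iv_1\phi-v_2(e^{-i\gamma\phi}-1).$$
The number $J$ is real, since $h(-\phi)=\overline{h(\phi)}$ for real $\phi$. We claim that there are constants $\varepsilon>0$ and $D_0$ such that
\begin{equation}\label{saddle}
J(v_1,v_2)\geq D^{-1/2}e^{-D(v_1-\gamma v_2)^2}\qquad\text{for }0\leq v_1,v_2\leq\varepsilon,\quad D\geq D_0 .
\end{equation}

To prove this, consider the square $|\mathrm{Re}\,\phi|,|\mathrm{Im}\,\phi|\leq\phi_0$, on which $|\tan\phi|^2\leq\frac14$. We have $h''=-1-\tan^2\phi+v_2\gamma^2e^{-i\gamma\phi}$. If $\varepsilon$ is small, then $|h''+1|\leq\frac12$ on the square, and $h'$ and $h'''$ are bounded there by a constant. We also require that $\gamma^2\varepsilon^2\leq\phi_0^2/8$.

The function $y\mapsto h(iy)$ is real. It vanishes at $y=0$ with derivative $v_1-\gamma v_2$, whose modulus is at most $\gamma\varepsilon$, and its second derivative lies in $[\frac12,\frac32]$. It therefore has a critical point $y_*$ with $|y_*|\leq2\gamma\varepsilon<\phi_0$, and
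\begin{equation}\label{hstar}
h(iy_*)\geq-(v_1-\gamma v_2)^2\geq-\phi_0^2/8 .
\end{equation}
We move the path of integration to the horizontal segment through $iy_*$. On the two vertical segments which join it to $\pm\phi_0$ we have $\mathrm{Re}\,h\leq\log\cos\phi_0+O(\varepsilon)\leq-\phi_0^2/4$, after decreasing $\varepsilon$ if necessary. On the horizontal segment, the quantities $h(x+iy_*)-h(iy_*)$ and $h''(iy_*)x^2/2$ both have real part at most $-x^2/4$, and they differ by $O(|x|^3)$. After multiplication by $D$, their exponentials thus differ by $O(D|x|^3e^{-Dx^2/4})$. We conclude that, uniformly in $v_1$ and $v_2$,
$$J=e^{Dh(iy_*)}\Big(\sqrt{\frac{2\pi}{D|h''(iy_*)|}}+O(D^{-1})\Big)+O(e^{-D\phi_0^2/4}).$$
The square root exceeds $2D^{-1/2}$, and so \eqref{saddle} follows from \eqref{hstar}.

We return to \eqref{central} and suppose that $D\geq D_0$ and $\gamma Kd/D\leq\varepsilon$. Then $v_1=d/(\alpha D)\leq\gamma Kd/D\leq\varepsilon$, and by \eqref{saddle} $J$ is positive on the event $\{Q\leq2\varepsilon D\}$. This event contains $\{Q\leq2Kd\}$, which has $P_\xi$-probability at least $\frac12$ by \eqref{means}, and on which $|v_1-\gamma v_2|\leq\gamma Kd/D$.

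For arbitrary $Q$ we have $|J|\leq e^{Q/8}$, because $\cos\gamma\phi\geq\frac34$ for $|\phi|\leq\phi_0$. Moreover, by \eqref{mix} and \eqref{doubling},
$$E_\xi e^{Q/4}=\frac{p_1(\xi/\sqrt2)}{p_1(\xi)}\leq2^{Kd/2}.$$
Hence $E_\xi\{|J|;Q>2\varepsilon D\}\leq2^{Kd/2}e^{-\varepsilon D/4}$. Together with \eqref{w} and \eqref{outer}, these estimates give
\begin{equation}\label{total}
\frac{w_N(\xi)}{c_Np_1(\xi)}\geq\frac{e^{-\gamma^2K^2d^2/D}}{2\sqrt D}-2^{Kd/2}e^{-\varepsilon D/4}-\pi L^de^{-(D-Md)\phi_0^2/2}.
\end{equation}

Let $b=\min(\varepsilon/8,\phi_0^2/4)$. If $D/d$ exceeds a sufficiently large constant, all the previous requirements on $D$ are met, the two negative terms in \eqref{total} add up in modulus to at most $5e^{-bD}$, and $\gamma^2K^2d^2/D\leq bD/2$. Since $D\geq D/d$, we can also ensure that $5e^{-bD/2}\leq1/(4\sqrt D)$. The right-hand side of \eqref{total} is then at least half of its first term. As $c_N\geq\sqrt{D/(2\pi)}$ and $4\sqrt{2\pi}<11$, we obtain \eqref{wlower}.
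\end{proof}

\begin{remark}
Let $X$ have density $p_1$ and let $Z$ have density $w_N$. If $Y$ is independent of $Z$, then \eqref{peel} shows that
$$X\overset{law}{=}Y^{1/\alpha}Z .$$
Thus the ratio of two chi variables with a number of degrees of freedom proportional to $d$ can be split off from every symmetric stable vector. The remaining factor solves Eaton's problem with the same scale function as $X$, because the law of $\ip xZ/\psi(x)^{1/\alpha}$ does not depend on $x\neq0$. Since $\Phi_N$ is closed under products, every linear combination of independent copies of $Z$ is a scale mixture of $Z$.
\end{remark}

\begin{remark}
If $\mu$ is concentrated on a proper subspace, then $\psi$ factors through a space of lower dimension. The last assertion of Theorem \ref{thmain} therefore holds for all finite measures $\mu$.
\end{remark}

\section{On truncated powers and criteria of P\'olya type}

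We can now answer the question of the Introduction.

\begin{theorem}\label{thriesz}
Let $\rho$ be continuous on $\R^d$ and positive off the origin, with $\rho(tx)=|t|\rho(x)$ for real $t$, and let $\alpha>0$. The function $(1-\rho^\alpha)_+^\delta$ is positive definite for some $\delta>0$ if and only if $\alpha<2$ and $\exp(-\rho^\alpha)$ is positive definite. In this case it is positive definite for every $\delta\geq2\lceil C_\alpha d\rceil-1$, and for no $\delta<\alpha d/33$.
\end{theorem}

\begin{proof}
Put $\psi=\rho^\alpha$. If $\Gamma_{\delta+1}$ is a Gamma variable with shape $\delta+1$, then $e^{-\psi}=E(1-\psi/\Gamma_{\delta+1})_+^\delta$. By homogeneity, $e^{-\psi}$ is positive definite whenever $(1-\psi)_+^\delta$ is, and restriction to a line shows that $\alpha\leq2$. The value $\alpha=2$ is excluded, because the Fourier transform of $(1-t^2)_+^\delta$ is a multiple of $J_{\delta+1/2}(r)/r^{\delta+1/2}$, which changes sign.

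Conversely, suppose that $\alpha<2$ and that $e^{-\psi}$ is positive definite, so that $\psi$ has the form \eqref{psi}. Let $N=\lceil C_\alpha d\rceil$. By \eqref{box}, which is \eqref{dirichlet} with $\delta_j=1$, the function $(1-r)_+^{2N-1}$ belongs to $\Phi_N$. For $\delta>2N-1$, the function $(1-r)_+^\delta$ is a scale mixture of it, by the Beta integral, and so it also belongs to $\Phi_N$. Theorem \ref{thmain} now shows that $(1-\psi)_+^\delta$ is positive definite.

It remains to prove the lower bound. Suppose that $f=(1-\psi)_+^\delta$ is the characteristic function of a density $k$, which is then bounded. By the Cauchy--Schwarz inequality $(\int k^2)^2\leq\int k^3$. We pass to Fourier transforms and apply the sharp Young inequality of Beckner (1975), with all three exponents equal to $\frac32$. This gives
$$\Big(\int f^2\Big)^2\leq\iint f(x)f(y)f(x+y)\,dx\,dy\leq\Big(\frac{\sqrt3}{2}\Big)^d\Big(\int f^{3/2}\Big)^2,$$
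that is
\begin{equation}\label{young}
\log\frac{\int f^2}{\int f^{3/2}}\leq-\frac d4\log\frac43 .
\end{equation}
On the other hand, with $b=d/\alpha$, homogeneity yields
$$\int(1-\psi)_+^a\,dx=\mathrm{vol}\{\psi\leq1\}\,\frac{\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+1)}.$$
Since $(\log\Gamma)''(x+1)\leq1/x$, the logarithmic derivative of this expression with respect to $a$ is at least $-\log(1+b/a)\geq-\sqrt{b/a}$. By integrating over $\frac32\delta\leq a\leq2\delta$, we see that the left-hand side of \eqref{young} is at least $-\sqrt{b\delta/6}$. Therefore
$$\delta\geq\frac38\Big(\log\frac43\Big)^2\alpha d>\frac{\alpha d}{33}.\qedhere$$
\end{proof}

\begin{remark}
Let $\rho$ be the (quasi-)norm of a $d$-dimensional subspace of $L_p$, $0<p\leq2$. Then $\exp(-\rho^\alpha)$ is positive definite for $\alpha\leq p$, and Theorem \ref{thriesz} applies to all such $\alpha<2$. In particular, every such space carries a compactly supported characteristic function which depends only on the norm.

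There is also a criterion of P\'olya type. Let $N=\lceil C_\alpha d\rceil$ and let $f$ be continuous on $[0,\infty)$, with $f(0)=1$, $f(\infty)=0$ and $f^{(2N-2)}$ convex on $(0,\infty)$. Gneiting (1998) proved that $f\in\Phi_N$. By Theorem \ref{thmain}, $f(\rho^\alpha)$ is a characteristic function on $\R^d$.
\end{remark}

\begin{remark}
Formula \eqref{dirichlet} allows different indices to be combined. If $\psi_1,\dots,\psi_k$ are of the form \eqref{psi}, with indices $\alpha_1,\dots,\alpha_k$, then $(1-\psi_1-\cdots-\psi_k)_+^\delta$ is positive definite for $\delta+1\geq2\sum_j\lceil C_{\alpha_j}d\rceil$.
\end{remark}

\begin{remark}
By \eqref{introdelta}, the linear growth of $N$ in Theorem \ref{thmain} cannot be improved for any $\psi$. The constant $C_\alpha$ must be unbounded as $\alpha\to2$, since otherwise $(1-t^2)_+^\delta$ would be a limit of characteristic functions for some $\delta$. For $\alpha=1$, the space $\ell_1^d$ shows that $N\geq d$ is necessary. It is natural to ask whether $N=d$ is always sufficient, which would give the sharp universal exponent $2d-1$ for subspaces of $L_1$. Our estimates do not decide this.
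\end{remark}

\end{document}
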